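\documentclass[aps,pre,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}
\title{The Foraging Daemon: A finite active particle can climb forever without population inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hungry Daemon is a Hamiltonian active particle that lifts itself against gravity by feeding on small ``crumbs'' of energy. Bienewald, Fieguth and Anglin showed in a perturbative limit that it starves on thermal crumbs, and argued that perpetual harvesting requires a population inversion. We find the exact threshold for harvesting, and show that inversion is not required. Let $w$ be the work needed to climb from one crumb to the next, and $W$ the total ergotropy per crumb. For every $w<W$ we construct a smooth, time-independent Hamiltonian with a finite depot under which, with probability arbitrarily close to one, the particle climbs forever with bounded momentum. Its mean speed is positive for every non-Boltzmann crumb distribution. For $w>W$ the height almost surely grows no faster than $\ln t$, whatever the coupling. At $w=W$ it grows no faster than $(\ln t)^{2+\epsilon}$, apart from a degenerate case.
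\end{abstract}

\maketitle

\section{Introduction}

\subsection{Demons, crumbs, and passivity}

A thought experiment about the Second Law usually ends with a machine that fails. One can then ask how much must be changed before the machine succeeds.

The Hungry Daemon of Ref.~\cite{BFA} is a good setting for this question. It is a closed mechanical version \cite{GTA} of an active particle with an energy depot \cite{SET}, which tries to refill the depot from crumbs along its path. For one coupling, in the limit of small crumbs and brief encounters, Ref.~\cite{BFA} shows that crumbs at positive temperature drain the depot on average. A heuristic argument from Liouville's theorem then leads to a general conclusion: perpetual harvesting needs crumbs for which higher energies are more likely than lower ones, at least in some range.

The theory of passive states gives a reason to doubt this. A distribution that decreases with energy is \emph{passive}, meaning that no cyclic process extracts mean work from a single copy. Only thermal states remain passive for arbitrarily many copies, however, in quantum \cite{PW} and in classical mechanics \cite{GP}. The mean work per copy that an external controller can extract from many copies is known as the total ergotropy \cite{AF}. Sparaciari, Jennings and Oppenheim approach it, for three-level systems, with a cyclic ancilla that meets one copy at a time \cite{SJO}. Recent work treats the ergotropy of large classical systems \cite{Campisi} and the error exponents of work extraction with a heat bath \cite{WRTT}.

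These results concern externally applied operations, and either average work or a single batch of copies. Autonomous machines that feed on a tape are also well studied \cite{ratchets}, but the standard models have a heat bath and a tape that advances regardless of the work done. A Hungry Daemon has neither. It must pay for every step from a finite depot, on each individual trajectory, and an infinite row of crumbs contains arbitrarily long stretches of bad luck.

\subsection{Active particles and the limit of harvesting}

In this paper we show that a finite Daemon can nevertheless climb forever, against any load below the total ergotropy. In particular it can do so on passive crumbs, so the general conclusion of Ref.~\cite{BFA} does not hold. To survive, the Daemon must leave provisions behind it and go back for them when needed. We prove that such retreats are unavoidable if crumbs can be too poor to pay for one step.

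We also prove that no Daemon can climb at a positive speed against a larger load. This bound holds on almost every trajectory and at any coupling strength. For thermal crumbs it turns the no-go argument of Ref.~\cite{BFA} into a theorem.

Section~\ref{sec:results} states the results. Sections~\ref{sec:mech} and \ref{sec:forage} construct the successful Daemon, and Section~\ref{sec:second} proves the bound.

\section{Energy harvesting and complete passivity}
\label{sec:results}

\subsection{Daemons and crumbs}

As in Ref.~\cite{BFA}, each crumb is a classical spin with action $|J_n|\le J_0$ and frequency $\Omega$. We choose units with $\Omega=2J_0=k_B=1$. The crumb energy $E_n=J_n+J_0\in[0,1]$ is then canonically conjugate to the crumb's phase $\phi_n$. The crumbs sit at $q=n\Delta q$ for $n\ge1$, and the load per crumb is
\begin{equation}
w=Mg\,\Delta q>0 .
\end{equation}
We allow any Hamiltonian of the form
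\begin{align}
H={}&\frac{p^2}{2M}+Mgq+U(q,z)\nonumber\\
&+\sum_{n\ge1}\big[E_n+V_n(q,z,\phi_n,E_n)\big].
\label{H}
\end{align}
Here $z$ ranges over a compact phase space, which includes the depot. The functions $U$ and $V_n$ are bounded, uniformly in $n$, and $V_n$ vanishes for $|q-n\Delta q|>a/2$, where $a<\Delta q$. They may be smooth, or have steps in $q$ at which the particle is refracted or reflected in the usual way. The model of Ref.~\cite{BFA} has this form.

Initially the crumbs are independent, with uniform phases and a bounded energy density $\rho(E)$. The variables $(q,p,z)$ are independent of the crumbs, and have a bounded density with bounded support in $q<\Delta q/2$. By a \emph{Daemon} we mean a Hamiltonian (\ref{H}) with such an initial distribution.

Let $\tau_n$ be the first time at which $q=(n+\frac12)\Delta q$, and let $N(t)$ be the number of $n\ge1$ with $\tau_n\le t$. Thus $N(t)$ is the greatest height reached by time $t$, counted in crumbs.

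\subsection{The threshold for perpetual motion}

Write $\bar E$ for the mean crumb energy and $S=-\int_0^1\rho\ln\rho\,dE$ for the entropy. The Boltzmann densities are $\rho_\beta(E)=e^{-\beta E}/Z_\beta$, for real $\beta$. The largest entropy at mean energy $y\in(0,1)$ is
\begin{equation}
s(y)=\min_\beta\,[\beta y+\ln Z_\beta],
\label{s}
\end{equation}
and only a Boltzmann density attains it. The function $s$ is strictly concave and symmetric about its maximum $s(\frac12)=0$, and it tends to $-\infty$ at both ends. The total ergotropy is
\begin{equation}
W=\bar E-E_*,\qquad s(E_*)=S,\quad E_*\le\tfrac12 .
\end{equation}
Since $S\le s(\bar E)$, we have $E_*\le\bar E\le1-E_*$. Hence $W\ge0$, with equality exactly when $\rho=\rho_\beta$ for some $\beta\ge0$. Moreover,
\begin{equation}
s(\bar E-w)>S\quad\text{for }0<w<W .
\label{room}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<w<W$ and $\eta>0$. There is a Daemon with a $C^\infty$ Hamiltonian, whose internal phase space consists of two spins, and there is a $v>0$, such that with probability at least $1-\eta$ the momentum stays bounded for all time and:}

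(i) \emph{$q(t)/t\to v$, if $\rho$ is not a Boltzmann density;}

(ii) \emph{$q(t)\ge v\sqrt t$ for all large $t$, if $\rho=\rho_\beta$ with $\beta<0$.}

\medskip\noindent\textbf{Theorem 2.} \emph{For every Daemon the following hold almost surely.}

(i) \emph{If $w>W$, then}
\begin{equation}
\limsup_{t\to\infty}\frac{N(t)}{\ln t}\le\frac{1}{S-s(\bar E-w)} ,
\label{loglaw}
\end{equation}
\emph{where the right side is zero for $w\ge\bar E$.}

(ii) \emph{Let $w=W$, and let $\rho_*$ be the Boltzmann density with mean $E_*$. Unless $\rho/\rho_*$ is constant on $\{\rho>0\}$, we have $N(t)\le(\ln t)^{2+\epsilon}$ for every $\epsilon>0$ and all large $t$.}

\medskip
The exception in Theorem 2(ii) cannot occur if $\rho$ is everywhere positive, because it would force $\rho=\rho_*$ and $W=0$.

\subsection{A conflict with Liouville?}

The general argument of Ref.~\cite{BFA} considers crumbs that fill their phase spaces uniformly up to some energy $E_0$, and reasons that such ensembles cannot be compressed downward. Yet this $\rho$ is not a Boltzmann density when $E_0<1$, so Theorem 1 applies to it.

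There is no conflict, because Liouville's theorem conserves only the joint volume. The energies of $n$ such crumbs fill a cube of volume $E_0^n$. The region of lowest total energy with a given volume is instead a simplex $\sum E_k\le ny$, of volume $(ny)^n/n!\approx(ey)^n$. For small $E_0$ the mean energy can therefore fall from $E_0/2$ to $E_0/e$. Indeed $W/E_0\to\frac12-\frac1e\approx0.13$ as $E_0\to0$.

\subsection{Famines}

The real obstacle is a different one. Call $\sup_{t'\le t}q(t')-q(t)$ the depth of the particle's retreat at time $t$.

\medskip\noindent\textbf{Proposition.} \emph{Suppose that $\Pr(E_n<w)>0$. For every Daemon, the probability is zero that $q(t)\to\infty$ while both the momentum and the depth of retreat stay bounded.}

\medskip
\emph{Proof.} Suppose the depth never exceeds $\ell\Delta q$, with $\ell$ an integer. Between $\tau_n$ and $\tau_{n+L}$ the particle touches $L$ new crumbs and at most $\ell$ old ones. Energy conservation gives
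\begin{equation}
wL\le C+\ell+\sum_{k=n+1}^{n+L}E_k(0),
\end{equation}
with $C$ independent of $n$ and $L$. Choose $w'<w$ with $\Pr(E_k\le w')>0$. Almost surely there are arbitrarily long runs of crumbs with $E_k(0)\le w'$, and these violate the inequality. $\square$

\medskip
The Proposition applies at every finite temperature, including negative ones. An average energy surplus is therefore not enough for perpetual motion with bounded momentum. The Daemon must also be able to fetch supplies from arbitrarily far behind.

\section{A programmable Hamiltonian Daemon}
\label{sec:mech}

We first show that a Daemon can follow any finite reversible rule that keeps its energy budget balanced. Machines that compute reversibly and use a tape as fuel go back to Bennett \cite{Bennett}. Rearranging phase space cells by a smooth flow is also an established technique \cite{cells}.

\subsection{Reversible rules}

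Fix a positive integer $j$ such that $u=w/j\le\frac12$, and let $d=\lfloor1/u\rfloor$. A crumb has the \emph{label} $\alpha=\lfloor E/u\rfloor\in\{0,\dots,d\}$. The energy band with label $\alpha$ has width $u_\alpha=u$, except that the top band has width $u_d<u$ and is omitted if empty.

A \emph{reversible rule} consists of a finite set $\mathcal C$ of states, an initial state $c_0$, displacements $D(c)\in\{-1,0,1\}$, and an injective map $\Pi$ from a subset of $\mathcal C\times\{0,\dots,d\}$ into $\mathcal C\times\{0,\dots,d-1\}$. A run starts at site $n=0$. In each step the Daemon moves by $D(c)$ sites and then replaces $(c,\alpha)$ by $\Pi(c,\alpha)$, where $\alpha$ is the label at its new site.

We call a run \emph{$B$-balanced} if every step is defined, ends at a site $n\ge1$, and leaves
\begin{equation}
\Big|\,jn+\sum_k\big[\alpha_k-\alpha_k(0)\big]\Big|\le B .
\label{balance}
\end{equation}

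\medskip\noindent\textbf{Lemma 1.} \emph{Given a reversible rule, a bound $B$ and $\eta>0$, there is a $C^\infty$ Daemon with two internal spins that has the following property, outside an event of probability at most $\eta$. Whenever the run on the initial labels is $B$-balanced, the Daemon performs that run, at one step per time $2\pi$, with bounded momentum and within a bounded distance of the prescribed site.}

\subsection{The Hamiltonian}

The first spin is the depot $(\delta,I)$, with $|I|\le I_0$ and energy $I$. Its phase $\delta$ will serve as a clock. The second spin is a register of zero frequency, of which we use only a disc with canonical coordinates $x=(x_1,x_2)$. Choose distinct points $x_c$ in this disc, one for each state $c$. We take
\begin{align}
H={}&\frac{p^2}{2M}+Mgq+I+U_0(q)+\Lambda(I)\,U_1(q,x,\delta)\nonumber\\
&+\sum_{n\ge1}\big[E_n+\Lambda(I)\,\Theta(q-n\Delta q)\,K_n\big].
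\label{Hprog}
\end{align}
The smooth cutoff $\Lambda$ equals $1$ for $|I|\le I_0-1$ and vanishes near $I=\pm I_0$. The smooth cutoff $\Theta(q)$ equals $1$ for $|q|\le a/4$ and vanishes for $|q|\ge a/2$. We also need a smooth cutoff $\chi(x)$, equal to $1$ for $|x|\le\ell_0$ and $0$ for $|x|\ge2\ell_0$, with a small $\ell_0$ to be fixed below.

The functions $U_1$ and $K_n$ will be independent of $I$. As long as $|I|<I_0-1$ we therefore have exactly $\dot\delta=1$. The term $U_1$ acts only in the first half of each clock period, and $K_n$ only in the second.

\subsection{Moving the particle}

Let $P$ and $Q$ be smooth functions of period $\Delta q$, with $P(q)=q^2/2$ and $Q(q)=q$ for $|q|\le a/4$. For a displacement $\xi(\delta)$ define
\begin{equation}
\mathcal U[\xi]=M\big[P(q-\xi)-(g+\xi'')\,Q(q-\xi)\big].
\end{equation}
This is a row of moving traps, in which a linear force compensates both gravity and the traps' acceleration, as in Ref.~\cite{transport}.

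Let $\lambda(\delta)$ be smooth on $[0,2\pi]$, equal to $0$ near $\delta=0$ and to $1$ for $\delta\ge3$. Put $\xi_c=D(c)\,\Delta q\,\lambda$, and set
\begin{equation}
U_0=\mathcal U[0],\qquad U_1=\sum_c\chi(x-x_c)\big(\mathcal U[\xi_c]-U_0\big).
\end{equation}
Because $P$ and $Q$ are periodic, $U_1$ vanishes near $\delta=0$ and for $\delta\ge3$. It is thus a smooth function of the angle $\delta$.

Suppose $|x-x_c|<\ell_0$, with the points $x_c$ more than $4\ell_0$ apart. Then $U_1$ is locally independent of $x$, so it does not move the register. For a particle starting at site $n$, the offset $\zeta=q-n\Delta q-\xi_c$ obeys $\ddot\zeta=-\zeta$ while $|\zeta|<a/4$. If $\zeta^2+\dot\zeta^2<(a/4)^2$ initially, this remains true. The particle is carried to site $n+D(c)$ with its amplitude of oscillation unchanged.

\subsection{Rewriting a crumb}

For each pair $(c,\alpha)$ with image $\Pi(c,\alpha)=(c',\alpha')$, choose a smooth path $(R(\delta),\mathcal E(\delta))$ from $(x_c,\alpha u)$ to $(x_{c'},\alpha'u)$. The path is defined for $\pi\le\delta\le2\pi$ and is constant near both ends. All paths follow the same three stages:
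\begin{enumerate}
\item $R$ moves to a parking point that belongs to this pair alone, with $\mathcal E=\alpha u$.
\item $\mathcal E$ moves monotonically to $\alpha'u$, with $R$ fixed.
\item $R$ moves to $x_{c'}$, with $\mathcal E=\alpha'u$.
\end{enumerate}
In stage 1, pairs with the same $\alpha$ start at different points. In stage 3, pairs with the same $\alpha'$ end at different points, because $\Pi$ is injective. Finitely many distinct points in a disc can be moved to any other distinct points without collisions. We can therefore arrange that, at every $\delta$, any two pairs either have different $R$ or occupy different bands. By compactness we can choose $\ell_0$ so that the relevant points $R$ always stay more than $4\ell_0$ from each other and from the edge of the disc.

Let $\psi_n=\phi_n-\delta$, taken in $[0,2\pi)$. Let $\Gamma_{n\alpha}$ be a smooth function with values in $[0,1]$ and compact support in the rectangle $(0,2\pi)\times(0,u_\alpha)$. We take it equal to $1$ at distances greater than $\sigma_n=\sigma/n^2$ from the boundary. Define
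\begin{align}
K_n={}&\sum_{(c,\alpha)}\chi(x-R)\,\Gamma_{n\alpha}(\psi_n,E_n-\mathcal E)\nonumber\\
&\times\big[R_1'(x_2-R_2)-R_2'(x_1-R_1)-\mathcal E'\psi_n\big]
\label{K}
\end{align}
for $\pi\le\delta\le2\pi$, and $K_n=0$ otherwise. The cutoffs vanish near the cut in $\psi_n$ and near the poles of the crumb's sphere. Hence $K_n$ is smooth, and it is bounded uniformly in $n$.

Call crumb $n$ \emph{safe} if its initial point $(\psi_n,E_n-\alpha u)$ lies farther than $\sigma_n$ from the boundary of its rectangle. Since $\rho$ is bounded and the phase is uniform, this fails with probability $O(\sigma_n)$. For small $\sigma$, all crumbs are safe with probability at least $1-\eta$.

Suppose the particle is trapped at site $n$, the register is within $\ell_0$ of $x_c$, and the crumb is safe with label $\alpha$. Only the term $(c,\alpha)$ of (\ref{K}) is then nonzero nearby, and all of its cutoffs are locally equal to $1$. It exerts no force on the particle, and Hamilton's equations give
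\begin{equation}
\dot x=R',\qquad\dot E_n=\mathcal E',\qquad\dot\psi_n=0 .
\end{equation}
The register and the crumb are thus translated rigidly into the cells $c'$ and $\alpha'$. Their positions within the cells do not change, so the crumb is still safe at every later visit. All other crumbs keep their $E_k$ and $\psi_k$.

\subsection{The depot never empties}

We start with $|I|<1$, $|x-x_{c_0}|<\ell_0$, the particle in the trap at site $0$, and $\delta$ in a short interval around $0$ on which $U_1=K_n=0$. We take the uniform distribution on this open set. The motion then follows the rule for as long as $|I|<I_0-1$.

During that motion $p$, $U_0$, $U_1$ and the $K_n$ have bounds independent of $I_0$. By (\ref{balance}), so does the change in $Mgq+\sum E_k$. Conservation of $H$ therefore gives $|I|\le B'$, with $B'$ independent of $I_0$. If we choose $I_0=B'+2$, the depot can never reach $|I|=I_0-1$. This proves Lemma 1. $\square$

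\section{Microscopic harvesting model: foraging}
\label{sec:forage}

It remains to find a rule whose run is balanced with high probability. The Daemon will compress each typical block of crumbs and leave some spare capacity in it. When it meets an atypical block, it will carry that block's information and its energy deficit or excess back to the unused capacity.

\subsection{Good and bad blocks}

Divide the crumbs into blocks of $m$. The labels of a block form a word $y$, and we write $|y|$ for their sum. Let $\bar\alpha$ and $h$ be the mean and Shannon entropy of a single initial label. Let $\mathcal N(k)$ be the number of words in $\{0,\dots,d-1\}^m$ with sum $k$. The following count is proved in the Appendix.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $0<w<W$. There are $j$ and $\epsilon>0$, with $\epsilon<\bar\alpha<d-1-\epsilon$, such that for all large $m$}
\begin{equation}
\mathcal N(k)\ge e^{m(h+3\epsilon)}
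\label{count}
\end{equation}
\emph{whenever $|k-m(\bar\alpha-j)|\le2\epsilon m$. If $\rho$ is not a Boltzmann density, (\ref{count}) also holds whenever $|k-m\bar\alpha|\le2\epsilon m$.}

\medskip
Until Section~\ref{sec:negative} we assume that $\rho$ is not a Boltzmann density.

By the law of large numbers \cite{CT}, there is a set $\mathcal G$ of at most $e^{m(h+\epsilon)}$ words, all with sums within $\epsilon m$ of $m\bar\alpha$, whose probability $1-\nu$ tends to $1$ as $m\to\infty$. A block is \emph{good} if its initial word lies in $\mathcal G$, and \emph{bad} otherwise. Fix one word $y_0\in\mathcal G$.

Fix also an integer $r\ge\max\{2,(d+1)/\epsilon\}$, and let $m$ be a large multiple of $r$. Any word splits into $r$ \emph{pieces} $y^{(1)},\dots,y^{(r)}$ of length $m/r$. There are at most $e^{m\epsilon}$ possible pieces, and each has a sum between $0$ and $\epsilon m$.

A block that has been processed holds a \emph{content} with five parts:
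\begin{itemize}
\item a type, good or bad;
\item three one-bit flags $\mathsf F$, $\mathsf A$, $\mathsf B$;
\item a record, which is a word in $\mathcal G$;
\item a store, which is one piece, initially blank (all zeros);
\item an integer charge $k$, with $|k-m\bar\alpha|\le2\epsilon m$.
\end{itemize}
For each $k$ there are at most $16e^{m(h+2\epsilon)}$ contents. By Lemma 2, for large $m$ there are two injective codes from contents to words. The \emph{high} code has label sum $k$, and the \emph{low} code has label sum $k-jm$.

Processed blocks below the Daemon are kept in the low code, and those above it in the high code. The content of its current block is held in the register, with zeros left on the crumbs. To step down one block, the Daemon writes the high code, walks down, and reads and decodes the low code there. Stepping up is the inverse operation. Reading and writing are done by walking along the block and swapping labels with slots in the register.

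The two codes differ in energy by $ujm=mw$, which is exactly the work needed to climb one block. The Daemon can therefore travel any distance over processed blocks, in either direction, with only bounded changes in its depot.

\subsection{The program}

We specify the rule as a reversible flowchart \cite{YAG}. A state $c$ consists of an edge of the chart and a finite amount of data, and each edge carries a displacement $D$. There are three kinds of node. An instruction applies an injective partial map to the data and the current label. A fork chooses between two outgoing edges by a test. A join merges two edges, and requires a specified test to hold on one of them and fail on the other.

Each node is injective, and different nodes have different outgoing edges. Together they therefore define an injective map $\Pi$. Any section of a chart can be run backward by inverting its instructions and displacements and exchanging forks with joins.

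The Daemon repeats the following cycle for the blocks $f=1,2,\dots$, starting on the edge that enters step 1.
\begin{enumerate}
\item Swap the word $y$ of block $f$ into a blank buffer. If $y$ is good, convert it into a content with record $y$ and charge $|y|$, leaving the buffer blank. If $y$ is bad, keep it, and create a content of bad type with record $y_0$ and charge $|y_0|$.
\item If the type is bad, set $\mathsf F$. For $i=1,\dots,r$, run the procedure $\textsc{Find}_i$ below, move the piece $y^{(i)}$ from the buffer into the blank store of the block found, add $|y^{(i)}|-|y_0^{(i)}|$ to that block's charge, and run $\textsc{Find}_i$ backward. Then clear $\mathsf F$. The two branches are joined by testing the type.
\item Write the low code and move on to block $f+1$.
\end{enumerate}
The buffer is blank again at the end of each cycle. The first action on each new crumb replaces its label by $0$, so $\Pi$ never has to output the label $d$.

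The procedure $\textsc{Find}_i$ is as follows.
\begin{enumerate}
\item[(a)] Step down $i$ blocks, set $\mathsf A$, and step back up.
\item[(b)] Step down one block. If that block is bad, move $\mathsf A$ down by $r+1$ blocks. Repeat (b) until the current block carries $\mathsf A$.
\end{enumerate}
To move $\mathsf A$, the Daemon sets $\mathsf B$ and steps down until it is at $\mathsf A$. It clears $\mathsf A$, steps down $r+1$ blocks and sets $\mathsf A$ there. It then steps up until it is at $\mathsf B$, and clears $\mathsf B$.

Every join has a valid test. The loop (b) is being entered, rather than repeated, exactly when the current block carries $\mathsf F$. The flags $\mathsf B$ and $\mathsf A$ play the same role for the two inner loops. The conditional in (b) is joined by testing the type. Since $\textsc{Find}_i$ consults only types and flags, the deposit does not affect its backward run. That run returns the Daemon to block $f$ and removes $\mathsf A$.

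\subsection{Perpetual motion}

Let $Y_b$ be the number of good blocks, minus $r$ times the number of bad blocks, among the first $b$. The fraction of bad blocks among the first $b$ is a reversed martingale with mean $\nu$. If $Y_b<0$, this fraction exceeds $1/(r+1)$. Doob's maximal inequality therefore gives
\begin{equation}
\Pr(Y_b\ge0\text{ for all }b)\ge1-(r+1)\nu .
\label{survive}
\end{equation}
Since $r$ is fixed, we can make this at least $1-\eta/2$ by increasing $m$. Assume from now on that all $Y_b\ge0$.

\emph{Every search succeeds.} Let block $f$ be bad. After $\textsc{Find}_i$ has processed block $b$, the flag $\mathsf A$ lies below it by
\begin{equation}
i-(Y_{f-1}-Y_{b-1})
\end{equation}
blocks. This distance starts at $i$ and can decrease only in unit steps. At $b=1$ the expression is at most $r-Y_{f-1}=-Y_f\le0$. The search therefore stops at the largest $b<f$ with $Y_{b-1}=Y_{f-1}-i$, and this block is good. The flag only moves downward, so neither it nor the Daemon ever goes below that block.

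\emph{No store is used twice.} For this $b$ we have $Y_l>Y_{b-1}$ when $b\le l<f$, whereas $Y_f\le Y_{b-1}$. Hence $b$ determines $f$, and then also $i$. (This is a matching of parentheses, a device familiar from Meshalkin's code \cite{Meshalkin}.) Every deposit thus finds a blank store. Each charge is changed at most once, by at most $\epsilon m$, so it stays in the allowed range.

\emph{The run is balanced.} The $r$ deposits from a bad word add up to $|y|-|y_0|$. After each cycle the sum of all charges therefore equals the sum of the initial labels of all processed blocks. At any moment the labels on the crumbs add up to this sum, minus $jm$ for each block below the Daemon. The discrepancy comes only from the current block and one partly delivered word, so it is bounded in terms of $m$, $d$ and $j$. This is condition (\ref{balance}).

\emph{The speed is positive.} Let $L_f$ be the depth, in blocks, of the deepest search in cycle $f$. If $L_f>l$, then $Y_{f-1}-Y_{f-1-l}<r$. The increments of $Y$ are bounded and independent, with positive mean $1-(r+1)\nu$. By Hoeffding's inequality, $L_f$ has an exponentially decaying tail. The duration $t_f$ of cycle $f$ is $O(1+L_f^2)$ and depends only on the types of blocks $f,f-1,\dots$

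Extend the types to a two-sided independent sequence. On the event in (\ref{survive}) this changes none of the $t_f$ or $L_f$. The sequence $t_f$ is now stationary and ergodic, with a finite mean $\bar t$. Almost surely, $(t_1+\dots+t_f)/f\to\bar t$, while $t_f/f\to0$ and $L_f/f\to0$. Applying Lemma 1 with $\eta/2$, we obtain
\begin{equation}
q(t)/t\to m\Delta q/\bar t>0
\end{equation}
with probability at least $1-\eta$. This proves Theorem 1(i). $\square$

\subsection{Harvesting at $T<0$}
\label{sec:negative}

A Boltzmann density already has the largest entropy allowed by its mean energy, so Lemma 2 no longer provides the high code. The low code still exists. We adapt the program so that the Daemon retreats only over \emph{empty} blocks, which hold nothing but flags and have charge $|y_0|$. Both codes exist for these, because $\mathcal N(k)\ge m$ for $0<k<m(d-1)$ (see the Appendix).

In each cycle the Daemon reads $r+1$ new blocks into its register and leaves them empty. If all are good, it converts the first $r$ words into $r$ good contents, and deposits the pieces of the last word in their stores. Otherwise it deposits all $r(r+1)$ pieces in $r(r+1)$ bad contents, each with record $y_0$ and initial charge $|y_0|$. Every deposit adjusts the charge as before.

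The lowest empty block carries $\mathsf A$. The Daemon sets $\mathsf F$ on the top block, descends to $\mathsf A$ and clears it. Moving upward, it writes its contents into successive empty blocks in the low code. The type of the last content is the test that joins the two branches. It then sets $\mathsf A$ on the next block, returns to $\mathsf F$ and clears it. To place $\mathsf A$ initially, each cycle swaps that flag of its first new block with a register bit, which is $1$ at the start and $0$ thereafter.

In both branches the total charge, including that of the empty blocks, increases by the sum of the labels read. Hence (\ref{balance}) holds. The number of empty blocks changes by $1$ in a good cycle and by $1-r^2$ in a bad one. As in (\ref{survive}), it stays positive forever with probability at least $1-r^2(r+1)\nu$. Cycle $k$ takes time $O(k)$, and afterwards the Daemon never descends below block $rk$. With Lemma 1, this proves Theorem 1(ii). $\square$

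\section{Second Law of Thermodynamics}
\label{sec:second}

\subsection{A free energy barrier}

We now return to an arbitrary Daemon (\ref{H}). For any $\beta>0$, define from the initial crumb energies
\begin{equation}
X_n=\sum_{k=1}^n\Big[\beta w-\ln\frac{\rho(E_k)}{\rho_\beta(E_k)}\Big].
\end{equation}
This random walk acts as a barrier that the particle must cross. To show this we combine the flux bound of transition state theory \cite{Wigner} with the change of measure used in fluctuation theorems \cite{Jarzynski}.

Until time $\tau_n$ only the first $n$ crumbs are involved, so we may delete the others from $H$. Let $\mu$ have density $Z_\beta^{-n}e^{-\beta H}$ with respect to phase space volume, with $dE\,d\phi/2\pi$ for each crumb. The flow preserves $\mu$, although its total mass is infinite. All couplings $V_k$ vanish on the surface $q=(n+\frac12)\Delta q$. The upward flux of $\mu$ through that surface is therefore
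\begin{align}
\Phi_n&=\int_0^\infty\!dp\,\frac pM\int\!dz\;e^{-\beta[p^2/2M+(n+1/2)w+U]}\nonumber\\
&\le Ce^{-\beta wn}.
\end{align}
Here and below, $C$ denotes constants independent of $n$ and $t$. Every point with $\tau_n\le t$ is obtained by flowing backward from this surface for a time of at most $t$. These points consequently have $\mu$-measure at most $t\Phi_n$, however often their trajectories reverse direction.

The true initial distribution has a density relative to $\mu$ of at most
\begin{equation}
C\prod_{k\le n}\frac{\rho(E_k)}{\rho_\beta(E_k)}=Ce^{\beta wn-X_n}.
\end{equation}
Combining the two bounds gives
\begin{equation}
\big\langle e^{X_n}\,\mathbf 1_{\{\tau_n\le t\}}\big\rangle\le Ct .
\label{arrhenius}
\end{equation}
For $\epsilon>0$, multiply (\ref{arrhenius}) by $(1+\epsilon)(1+t)^{-2-\epsilon}$ and integrate over $t\ge0$. The result is
\begin{equation}
\big\langle e^{X_n}(1+\tau_n)^{-1-\epsilon}\big\rangle\le C/\epsilon .
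\end{equation}
The series $\sum_n n^{-2}e^{X_n}(1+\tau_n)^{-1-\epsilon}$ thus has finite mean, and converges almost surely. Its terms are bounded, so there is a finite random constant $C'$ with
\begin{equation}
X_n\le(1+\epsilon)\ln(1+t)+2\ln n+C'
\label{barrier}
\end{equation}
for all $t$ and all $n\le N(t)$.

\subsection{Above the threshold and at it}

Since $\rho$ is bounded, the increments of $X_n$ have finite variance. Their mean is
\begin{equation}
\kappa_\beta=S-\big[\beta(\bar E-w)+\ln Z_\beta\big].
\end{equation}
If $W<w<\bar E$, then $0<\bar E-w<E_*$. The minimum in (\ref{s}) at $y=\bar E-w$ is attained at some $\beta>0$, for which $\kappa_\beta=S-s(\bar E-w)>0$. If $w\ge\bar E$, then $\kappa_\beta\to\infty$ as $\beta\to\infty$. In either case $X_n/n\to\kappa_\beta$ almost surely. Setting $n=N(t)$ in (\ref{barrier}) and letting $\epsilon\to0$ proves (\ref{loglaw}).

For thermal crumbs at temperature $T>0$, the choice $\beta=1/k_BT$ gives exactly $X_n=\beta wn$. Thus, for every coupling and almost surely,
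\begin{equation}
\limsup_{t\to\infty}\frac{Mg\,q(t)}{\ln t}\le k_BT .
\end{equation}

Finally let $w=W>0$. Then $\rho$ is not uniform, so $E_*<\frac12$ and $\rho_*=\rho_\beta$ for some $\beta>0$. For this $\beta$ the increments have mean zero. They have positive variance unless $\rho/\rho_*$ is constant on $\{\rho>0\}$. Every centered random walk with finite positive variance satisfies \cite{Kozlov}
\begin{equation}
\Pr\Big(\max_{k\le n}X_k\le y\Big)\le\frac{C(1+y)}{\sqrt n}\qquad(y\ge0).
\end{equation}
Take $y=2n^{1/2-\epsilon}$ and apply the Borel--Cantelli lemma along $n=2^i$. Almost surely $\max_{k\le n}X_k\ge n^{1/2-\epsilon}$ for all large $n$. By (\ref{barrier}) we then have $N(t)^{1/2-\epsilon}=O(\ln t)$ for every small $\epsilon$. This completes the proof of Theorem 2. $\square$

The scale $(\ln t)^2$ is that of Sinai's random walk \cite{Sinai}, which also appears in stochastic models of molecular motors at their stall force \cite{KLN}. Here it arises as an upper bound on deterministic motion.

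\section{Discussion}

\subsection{Generality?}

Theorem 2 needs no weak coupling, no separation of time scales and no bound on the momentum. Finitely many crumbs below the starting point can be included in $z$. In a row that is infinite in both directions, the theorem therefore still holds for almost every trajectory whose height is bounded from below.

Theorem 1 is an existence result with a specially designed coupling. It does not contradict the perturbative calculation of Ref.~\cite{BFA} for the spin-spin coupling. Our Daemon may be very slow and may need very many register states, and we claim no robustness against external noise.

The couplings (\ref{K}) are the same for all crumbs except for the widths $\sigma_n$ of their edges, which shrink with $n$. If we set $\sigma_n=0$, the couplings become identical and have step edges. The trajectories we have constructed are unchanged, and almost surely they never touch an edge. If instead we fix one small positive width, the couplings are identical and smooth. The same depot then suffices to climb any prescribed finite distance with high probability.

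We have not shown that couplings which are both identical and smooth can sustain the motion forever. We also leave open whether a positive speed is possible for exactly Boltzmann crumbs at negative temperature, and what happens in the degenerate case at $w=W$.

\subsection{What counts as food}

For some positive load, a finite Daemon can climb at more than a logarithmic rate if and only if the crumbs are not in equilibrium at a positive or infinite temperature. Any departure from such an equilibrium suffices. The decreasing density $\rho(E)=\frac32-E$, for example, sustains a steady mean power forever.

{\L}obejko, Mazurek and Horodecki have conjectured that passive systems cannot charge an oscillator battery indefinitely, when they meet it one at a time and no other memory is present \cite{LMH}. Our result is compatible with this conjecture, because the register allows the Daemon to process many crumbs jointly.

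The two resources of a harvesting particle thus have different roles. Memory gives it access to the total ergotropy, and Liouville's theorem forbids it anything more. The ability to retreat and collect stored provisions lets it sustain that yield through every famine, with a depot of fixed size.

\appendix
\section{Counting words}

We prove Lemma 2. The numbers $\mathcal N(k)$ are the coefficients of $(1+X+\dots+X^{d-1})^m$. Convolutions of log-concave sequences without internal zeros are log-concave, so
\begin{equation}
\mathcal N(k)\ge\min\{\mathcal N(k_-),\mathcal N(k_+)\}\quad\text{for }k_-\le k\le k_+ .
\label{unimodal}
\end{equation}
In particular $\mathcal N(k)\ge m$ for $0<k<m(d-1)$, since $\mathcal N(1)=\mathcal N(m(d-1)-1)=m$.

As $j\to\infty$, the band averages of $\rho$ stay bounded and converge to $\rho$ in $L^1$. Their differential entropy is $h+\ln u+O(u)$, where the error comes from the narrow top band. Hence
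\begin{equation}
u\bar\alpha\to\bar E,\qquad h+\ln u\to S .
\end{equation}
The corresponding limits hold for any Boltzmann density, also after conditioning it to avoid the top band.

By (\ref{room}) and continuity, there are two Boltzmann densities whose entropies exceed $S$ and whose means lie on either side of $\bar E-w$. Fix $j$ large, and then $\epsilon$ small. Their label distributions on $\{0,\dots,d-1\}$ then have entropies greater than $h+4\epsilon$. Their mean labels lie on either side of $\bar\alpha-j$, at distances greater than $3\epsilon$. Since $0<\bar E<1$, we can also ensure that $\epsilon<\bar\alpha<d-1-\epsilon$.

For each of these two distributions, round the expected label counts in a block to integers that add up to $m$. By Stirling's formula, for large $m$ at least $e^{m(h+3\epsilon)}$ words have these counts. Their sums $k_\pm$ enclose the interval $|k-m(\bar\alpha-j)|\le2\epsilon m$, so (\ref{unimodal}) gives (\ref{count}) on that interval.

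If $\rho$ is not a Boltzmann density, then also $s(\bar E)>S$. The same argument applies around $\bar E$, with a common choice of $j$ and $\epsilon$. $\square$

\end{document}
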